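\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\ben}{\operatorname{ben}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\qh}{\widehat{q}}

\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newenvironment{rem}{\smallskip\noindent{\bf Remark}: }{\smallskip\par}

\title{Landau's function and the chords of the logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(n)$ be the largest order of a permutation of $n$ letters.
Del\'eglise, Nicolas and Zimmermann compute $g(n)$ by means of two formulas.
The first expresses $g(n)$ through an extremal quotient of primes $G(p_k,m)$.
The second reduces $G(p_k,m)$, for large $m$, to a few values of $G$ with a
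small second argument. We give short proofs of both, based on the fact that
the slope of a chord of the logarithm decreases when an endpoint moves to the
right. We also remove a hypothesis from the first formula, which their
algorithm has to test for each $n$.
\end{abstract}

\section{Introduction}

\subsection{Earlier work on Landau's function}

Let $\ell$ be the additive function with $\ell(p^\alpha)=p^\alpha$ for $p$
prime and $\alpha\ge1$. E.~Landau \cite{Lan} showed that the largest order
$g(n)$ of an element of the symmetric group $\mathfrak S_n$ is
\begin{equation}\label{g}
g(n)=\max_{\ell(M)\le n}M,
\end{equation}
and that $\log g(n)\sim\sqrt{n\log n}$; see also W.~Miller \cite{Mil}.
J.-L.~Nicolas \cite{N2} studied the factorization of $g(n)$ with the help of
\emph{$\ell$-superchampion numbers}, which are modelled on the superior highly
composite numbers of S.~Ramanujan \cite{Ram}. Formula \eqref{g} is the only
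result that we use without proof.

\subsection{The function $G(p_k,m)$}

The following function was introduced by M.~Del\'eglise, J.-L.~Nicolas and
P.~Zimmermann \cite{DNZ}.

\begin{definition}
For integers $k\ge1$ and $0\le m\le p_{k+1}-3$, let $\cg(p_k,m)$ be the set of
fractions
\begin{equation}\label{F}
F=\frac{Q_1\cdots Q_s}{q_1\cdots q_s},\qquad s\ge0,\qquad
q_s<\dots<q_1\le p_k<Q_1<\dots<Q_s,
\end{equation}
where the $q_i$ and $Q_i$ are primes and $\ell(F)=\sum_i(Q_i-q_i)\le m$.
Its largest element is denoted by $G(p_k,m)$.
\end{definition}

Since $Q_i-q_i\le m$, we always have
\begin{equation}\label{range}
3\le p_{k+1}-m\le q_i<Q_i\le p_k+m .
\end{equation}

\subsection{Computing Landau's function}

The algorithm of \cite{DNZ}, which reaches $n=10^{15}$, starts from a
superchampion number close to $g(n)$ and modifies it. It rests on two results.
\begin{enumerate}
\item The number $g(n)$ is the largest of the numbers $K\,G(p_r,n-\ell(K))$,
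where $(K,r)$ runs through an explicit list \cite[Proposition 7]{DNZ}.
\item For large $m$, the value $G(p_k,m)$ is the largest of the numbers
$(p_{k+1}/q)\,G(p_{k+1},m-p_{k+1}+q)$, where $q$ runs through the primes of a
short interval starting at $p_{k+1}-m$ \cite[Proposition 10]{DNZ}.
\end{enumerate}
The second result is used again in \cite[Proposition 8.1]{DN} to compute the
largest product of distinct primes with a bounded sum. We know of no proofs
other than the original ones. The precise statements are Propositions
\ref{propg} and \ref{propG} below.

\subsection{The new proofs}

The main simplification concerns the second result. As in \cite{DNZ}, we
detach the factor $p_{k+1}/q_s$ from $G(p_k,m)$ and obtain a quadratic
inequality for $q_s$. It leaves two possibilities: $q_s$ is close to
$p_{k+1}-m$, or it is close to $p_{k+1}$. In \cite[\S9.3]{DNZ} the latter is
excluded by two lemmas, of four and five parts, which study the roots of the
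quadratic and then bound in turn $Q_s$, the differences $Q_i-q_i$ and their
partial sums. Here it is excluded by one application of Lemma \ref{chord},
whose proof takes one line.

For the first result we keep the plan of \cite{DNZ}. Benefits, prefixes and
Lemmas \ref{large} and \ref{prune} come from that paper. We do without the
classification of superchampion numbers, the intermediate suffixes and the
separate treatment of the cases $r\ge k$ and $r<k$. Moreover, Lemma
\ref{chord} shows that the pair $(K,r)$ which yields $g(n)$ always satisfies
the inequality that is assumed, and tested numerically, in \cite[\S7.7]{DNZ}.

These are statements about correctness. The running time observed in
\cite{DNZ} is not proved there, and we do not prove it either. The bound $B$
in \eqref{B} and the integer $\delta$ in \eqref{delta} are found by
computation, as they are in \cite{DNZ}.

\subsection{Plan of the paper}

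Section \ref{seclem} contains two lemmas. The first formula is proved in
Sections \ref{secben} and \ref{secpre}. Section \ref{secsmall} recalls how to
compute $G(p_k,m)$ for small $m$. The second formula is proved in Section
\ref{seclarge}, which depends only on Section \ref{seclem}.

\subsection{Notation}

The letter $p$ denotes a prime, $p_i$ is the $i$-th prime, $v_p$ is the
$p$-adic valuation, and $W_r=p_1p_2\cdots p_r$. For $u,v>0$ we put
\begin{equation}\label{sigma}
\sigma(u,v)=\int_0^1\frac{d\tau}{(1-\tau)u+\tau v}\,,
\qquad\text{so that}\qquad \log\frac vu=(v-u)\,\sigma(u,v).
\end{equation}
This is the reciprocal of the logarithmic mean. It decreases in each variable,
and $\sigma(u,u)=1/u$.

\section{Two lemmas}\label{seclem}

\begin{lem}\label{chord}
Let $u,v>0$ and $F=\prod_{i=1}^sQ_i/q_i$, where the real numbers $q_i,Q_i$
satisfy $u\le q_i\le Q_i$, $v\le Q_i$ and $\sum_i(Q_i-q_i)\le m$. Then
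\[
\log F\le m\,\sigma(u,v).
\]
\end{lem}

\begin{proof}
We have $\log F=\sum_i(Q_i-q_i)\,\sigma(q_i,Q_i)$ and
$\sigma(q_i,Q_i)\le\sigma(u,v)$.
\end{proof}

By \eqref{range} we may take $u=p_{k+1}-m$ and $v=p_{k+1}$, which gives
\begin{equation}\label{upper}
G(p_k,m)\le\frac{p_{k+1}}{p_{k+1}-m}\cdot
\end{equation}
This bound is part of \cite[Proposition 8]{DNZ} and goes back to
\cite[Lemma 3]{N2}. The slope $\sigma$ also occurs, through a Lagrange
multiplier, in the proof of \cite[Proposition 3.2]{DN}.

\begin{lem}\label{shift}
Let $P=p_{k+1}$ and $0\le m\le P-3$. Let $q$ be a prime with $P-m\le q<P$, and
put $d=m-P+q$.
\begin{enumerate}
\item If $F\in\cg(p_k,m)$ and $q$ divides the denominator of $F$, then
$qF/P\in\cg(P,d)$.
\item If $U\in\cg(P,d)$ and $2d<m+p_{k+2}-P$, then $PU/q\in\cg(p_k,m)$.
\end{enumerate}
\end{lem}

\begin{proof}
A fraction $F$ lies in $\cg(p_k,m)$ if and only if $W_kF$ is a product of $k$
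distinct primes with sum at most $\ell(W_k)+m$ (cf.\ \cite[\S8.1]{DN}). When
$U=qF/P$, we have
\[
W_{k+1}U=q\cdot W_kF\qquad\text{and}\qquad \ell(W_{k+1})+d=q+\ell(W_k)+m .
\]
In 1., $q$ is not among the primes of $W_kF$, and we adjoin it. In 2., the
primes of the denominator of $U$ are at least $p_{k+2}-d>q$, by \eqref{range}.
So $q$ is among the primes of $W_{k+1}U$, and we delete it.
\end{proof}

\section{Superchampion numbers and benefits}\label{secben}

In this section and the next, an integer $n\ge1$ and a real number $x>4$ are
fixed, and $k$ is defined by $p_k<x\le p_{k+1}$. We put
\[
\rho=\frac x{\log x},\qquad \varphi(M)=\ell(M)-\rho\log M,\qquad
f(u)=\rho\log u-u .
\]
Then $\sqrt x<\rho<x$, the function $\varphi$ is additive, and
$\varphi(p)=-f(p)$. The function $f$ is strictly concave with its maximum at
$\rho$, and
\[
f(x)=0,\qquad B_0:=f(\sqrt x)=\frac x2-\sqrt x>0 .
\]

\subsection{The superchampion number}

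If $p\ge\sqrt x$, then $\rho\le p^2/\log(p^2)$, since $u/\log u$ increases for
$u\ge4$. Hence
\begin{equation}\label{square}
\varphi(p^\alpha)-\varphi(p^{\alpha-1})\ge p^2-p-\rho\log p
\ge\frac{p^2}2-p\ge B_0\qquad(p\ge\sqrt x,\ \alpha\ge2).
\end{equation}
For each $p$, let $\alpha_p\ge0$ be the least exponent that minimizes
$\varphi(p^\alpha)$. By \eqref{square} and the sign of $f(p)$, we have
$\alpha_p=1$ for $\sqrt x\le p<x$, and $\alpha_p=0$ for $p\ge x$. The integer
$N=\prod_pp^{\alpha_p}$ minimizes $\varphi$. It is the smallest superchampion
number associated with $\rho$.

\begin{definition}
The \emph{benefit} of a positive integer $M$ is
\begin{equation}\label{ben}
\ben M=\varphi(M)-\varphi(N)
=\sum_p\Big(\varphi(p^{v_p(M)})-\varphi(p^{\alpha_p})\Big).
\end{equation}
\end{definition}

Every term of this sum is non-negative.

\subsection{The large prime factors of $g(n)$}

The quantity
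\[
\beta(M)=\ben M+n-\ell(M)=n-\varphi(N)-\rho\log M
\]
decreases with $M$. By \eqref{g}, any $M$ with $\ell(M)\le n$ therefore gives
a bound $0\le\ben g(n)\le\beta(g(n))\le\beta(M)$. We assume from now on that a
number $B$ is given with
\begin{equation}\label{B}
\beta(g(n))\le B<B_0 .
\end{equation}
As $f(x)\le B<f(\sqrt x)$, there is a unique $t\in(\rho,x]$ with $f(t)=B$, and
$f>B$ on $[\sqrt x,t)$ by concavity.

\begin{lem}\label{large}
If $p\ge\sqrt x$, then $p^2$ does not divide $g(n)$. If $\sqrt x\le p<t$, then
$p$ divides $g(n)$.
\end{lem}

\begin{proof}
Otherwise the term of index $p$ in \eqref{ben}, for $M=g(n)$, would be at
least $B_0$ in the first case, by \eqref{square}, and equal to $f(p)$ in the
second. Both numbers exceed $B$.
\end{proof}

\section{Prefixes}\label{secpre}

\subsection{Plain prefixes}

Let $J\ge1$ be the number of primes below $\sqrt x$. We construct finite sets
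of integers $\cd_0,\dots,\cd_J$ by the pruning method of \cite[\S7.2]{DNZ},
which is the usual dominance rule for knapsack problems \cite{NU}. Put
$\cd_0=\{N\}$. For $j\ge1$, let $\cu_j$ be the set of integers $Dp_j^{\,i}$,
with $D\in\cd_{j-1}$ and $i\in\mathbb Z$, whose benefit is at most $B$. To
obtain $\cd_j$, delete from $\cu_j$ each $D$ for which some $D'\in\cu_j$
satisfies $D'>D$ and $\ell(D')\le\ell(D)$.

Let $g_j$ be the integer which has the exponents of $g(n)$ at
$p_1,\dots,p_j$ and those of $N$ at all other primes. The fraction $g_J/N$ is
called the \emph{plain prefix} of $g(n)$.

\begin{lem}\label{prune}
We have $g_j\in\cd_j$ for $0\le j\le J$.
\end{lem}

\begin{proof}
We have $g_0=N$. Suppose that $g_{j-1}\in\cd_{j-1}$. By \eqref{ben},
$\ben g_j\le\ben g(n)\le B$, so $g_j\in\cu_j$. If $D'\in\cu_j$, then
$M=g(n)D'/g_j$ is the integer obtained by giving $g(n)$ the exponents of $D'$
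at $p_1,\dots,p_j$, and $\ell(M)=\ell(g(n))+\ell(D')-\ell(g_j)$. If $D'>g_j$,
then \eqref{g} forces $\ell(M)>n$, so $\ell(D')>\ell(g_j)$. Thus $g_j$ is not
deleted.
\end{proof}

\subsection{Normalized prefixes}

\begin{definition}
Let $\cn$ be the set of pairs $(K,r)$ such that $p_{r+1}\ge t$, $K=DW_r/W_k$
for some $D\in\cd_J$, and $m=n-\ell(K)$ satisfies
\begin{equation}\label{cand}
0\le m\le\frac{B-\ben K}{1-\rho/t}\cdot
\end{equation}
Let $\cn^*$ be the set of those pairs in $\cn$ for which also
\begin{equation}\label{test}
p_{r+1}-m\ge\sqrt x .
\end{equation}
\end{definition}

Since $t>\sqrt x$, we have $r\ge J$, and $K$ is the product of
$p_{J+1}\cdots p_r$ and of the part of $D$ supported on the primes below
$\sqrt x$. Condition \eqref{test} gives $m\le p_{r+1}-3$, so $G(p_r,m)$ is
defined.

\subsection{The formula for $g(n)$}

\begin{prop}\label{propg}
Under the assumption \eqref{B}, we have
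\[
g(n)=\max_{(K,r)\in\cn^*}K\,G\big(p_r,\,n-\ell(K)\big).
\]
\end{prop}

\begin{proof}
Let $(K,r)\in\cn^*$, $m=n-\ell(K)$ and $F=G(p_r,m)$. By \eqref{range} and
\eqref{test}, each prime of the denominator of $F$ lies in $[\sqrt x,p_r]$, so
it divides $K$ exactly once. No prime of the numerator divides $K$. Hence $KF$
is an integer with $\ell(KF)=\ell(K)+\ell(F)\le n$, and $KF\le g(n)$.

Conversely, let $r-J$ be the number of prime factors of $g(n)$ that are at
least $\sqrt x$, and put
\[
K=g_JW_r/W_k,\qquad P=p_{r+1},\qquad m=n-\ell(K),\qquad F=g(n)/K .
\]
By Lemma \ref{large}, these prime factors are simple and include all the
primes of $[\sqrt x,t)$. It follows that $P\ge t$ and that
\[
F=\frac{Q_1\cdots Q_s}{q_1\cdots q_s},\qquad t\le q_i\le p_r<Q_i,\qquad
0\le\sum_i(Q_i-q_i)=\ell(g(n))-\ell(K)\le m,
\]
with distinct primes $q_i,Q_i$. Let $\sigma=\sigma(t,P)$, so that
$\sigma\le1/t<1/\rho$. Lemma \ref{chord} gives
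\begin{equation}\label{key}
B\ge\beta(g(n))=\beta(K)-\rho\log F\ge\ben K+m(1-\rho\sigma).
\end{equation}
This implies \eqref{cand}, and $(K,r)\in\cn$ by Lemma \ref{prune}. Next, $P$
does not divide $K$, so $\ben K\ge\varphi(K)-\varphi(KP)=f(P)$. By \eqref{key}
and \eqref{sigma},
\[
m(1-\rho\sigma)\le f(t)-f(P)=(P-t)(1-\rho\sigma).
\]
Thus $P-m\ge t>\sqrt x$, and $(K,r)\in\cn^*$. Finally $F\in\cg(p_r,m)$, so
$g(n)\le K\,G(p_r,m)$.
\end{proof}

\begin{rem}
Our $x$, $t$, $\cd_J$ and $r$ are the $x_1$, $t_1$, $N\cdot\cd(B)$ and
$k+\omega$ of \cite{DNZ}. The fractions $K/N$ with $(K,r)\in\cn$ are its
\emph{possible normalized prefixes}. There $x_1\ge5$ is chosen so that $N$ is
the last superchampion number with $\ell(N)\le n$. It is assumed that $B<B_1$,
for a certain $B_1\le B_0$, and that \eqref{test} holds throughout $\cn$, that
is, $\cn^*=\cn$. So \cite[Proposition 7]{DNZ} is a special case of Proposition
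\ref{propg}.
\end{rem}

\section{Computing $G(p_k,m)$ for small $m$}\label{secsmall}

For completeness we recall the standard recursion (cf.\ \cite[\S8]{DNZ} and
\cite[\S8.1]{DN}). Let $P_1<\dots<P_R$ be the primes of $[p_{k+1}-m,\,p_k+m]$,
and let $\kappa$ of them be at most $p_k$. Let $h(i,j,w)$ be the largest
product of $j$ distinct primes among $P_1,\dots,P_i$ with sum at most $w$, or
$0$ if there is none. Then
\begin{align*}
G(p_k,m)&=h(R,\kappa,P_1+\dots+P_\kappa+m)/(P_1\cdots P_\kappa),\\
h(i,j,w)&=\max\big(h(i-1,j,w),\ P_i\,h(i-1,j-1,w-P_i)\big)\qquad(i\ge1).
\end{align*}
The first equality follows from \eqref{range}, and the second by considering
whether $P_i$ is used.

The list of primes can be shortened as in \cite[\S8.4]{DNZ}. Write
$G(p_k,m)>1$ in the form \eqref{F}. Apply Lemma \ref{chord} to its first $s-1$
factors, with $u=Q_s-m$, $v=q_s$, and $v-u$ in place of $m$. This gives
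$G(p_k,m)\le Q_s/(Q_s-m)$. Hence $Q_s\le mF_0/(F_0-1)$ whenever
$1<F_0\le G(p_k,m)$.

\section{Computing $G(p_k,m)$ for large $m$}\label{seclarge}

\subsection{The reduction formula}

\begin{prop}\label{propG}
Let $P=p_{k+1}$, $P'=p_{k+2}$ and $0<m\le P-3$. Suppose that an integer
$\delta$ satisfies
\begin{equation}\label{delta}
0\le\delta<\frac{2m}9,\qquad P-m+\delta\ \text{ is prime},\qquad
G(P,\delta)\ge1+\frac\delta P\cdot
\end{equation}
If $\delta=0$, then $G(p_k,m)=P/(P-m)$. If $\delta>0$, then
\begin{equation}\label{reduc}
G(p_k,m)=\max_{\substack{q\text{ prime}\\ P-m\le q\le\qh}}\ \frac Pq\,G(P,m-P+q),
\end{equation}
where
\begin{equation}\label{qhat}
\qh=\frac{PP'(P-m+\delta)}{(P+\delta)(P-3\delta/2)}<P'-m+\frac{3\delta}2\cdot
\end{equation}
\end{prop}

\subsection{Proof of Proposition \ref{propG}}

Put $F=G(p_k,m)$, $a=P-m$, $\gamma=P'-P$ and $e=3\delta/2$, so that $e<m/3$.

\subsubsection*{A lower bound for $F$}

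By point 2 of Lemma \ref{shift}, applied to the prime $a+\delta$,
\begin{equation}\label{lower}
F\ge\frac P{a+\delta}\,G(P,\delta)\ge L:=\frac{P+\delta}{a+\delta}>1 .
\end{equation}
With \eqref{upper}, this settles the case $\delta=0$. Let now $\delta>0$. The
function
\[
\Phi(z)=\frac{P^2}{(a+z)(P-z)}=\frac{P^2}{aP+z(m-z)}
\]
decreases on $[0,m/2]$. Since $e(m-e)-\delta m=\delta(2m-9\delta)/4>0$ and
$(P+\delta)(aP+\delta m)=P^2(a+\delta)+\delta^2m$, we have
\begin{equation}\label{Phie}
\Phi(e)<\frac{P^2}{aP+\delta m}<L .
\end{equation}

\subsubsection*{The least prime of the denominator}

Let $q=a+d$ be the least prime of the denominator of $F$; by \eqref{range},
$0\le d<m$. Point 1 of Lemma \ref{shift} and \eqref{upper} give
\begin{equation}\label{split}
F\le\frac Pq\,G(P,d)\le\frac Pq\,\frac{P'}{P'-d}\le\frac{P^2}{q(P-d)}=\Phi(d).
\end{equation}
If $d\ge m/2$, all the primes of the denominator would be at least $P-m/2$.
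Lemma \ref{chord}, with $u=P-m/2$ and $v=P$, would then give
\[
F\le\Big(\frac P{P-m/2}\Big)^2=\Phi(m/2)<\Phi(e)<L,
\]
contrary to \eqref{lower}. So $d<m/2$, and $\Phi(e)<L\le F\le\Phi(d)$ yields
$d<e$. Using \eqref{split}, \eqref{lower} and \eqref{Phie} again, we get
\[
q\le q_0:=\frac{P^2}{L\,(P-e)}=(a+e)\,\frac{\Phi(e)}L<a+e<P .
\]
As $\qh=q_0P'/P=q_0+\gamma q_0/P$, it follows that $q<\qh<a+e+\gamma$. This
proves \eqref{qhat} and, by the first inequality in \eqref{split}, shows that
$F$ is at most the maximum in \eqref{reduc}.

\subsubsection*{The reverse inequality}

Since $G(P,\delta)>1$, we have $\gamma\le\delta$. Let $q=a+d$ now be any prime
of $[a,\qh\,]$. By \eqref{qhat}, $d<e+\gamma\le5\delta/2<m$, so $q<P$. Also
\[
2d<3\delta+2\gamma\le4\delta+\gamma<m+\gamma .
\]
Point 2 of Lemma \ref{shift} gives $(P/q)\,G(P,d)\le F$, and \eqref{reduc}
follows. \hfill$\Box$

\end{document}
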